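\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\fK{{\cal K}}
\def\fL{{\cal L}}
\def\QED{\hfill$\square$\vskip 3mm}

\begin{document}

\title{\Large A SHORT PROOF THAT THE RIGHT-MOST PATHS OF\\
ORIENTED PERCOLATION FORM A ONE-ENDED TREE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In planar supercritical oriented percolation, let $G$ be the union of the
right-most infinite open paths. Wu and Zhang proved that $G$ is a single tree
with finite branches, in which every vertex has an ancestor with a younger
sister. They deduced that two infinite oriented clusters differ in finitely many
vertices. We give a short, self-contained proof of these results. The $n$th
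generation of descendants of a vertex has mean size at most one, so the
descendants die out, as in a critical branching process. The probability that
they last for $n$ generations equals the probability that the origin percolates
and its path has not, after $n$ steps, merged with any path started to its
right. These two facts give the whole structure of $G$.
\end{abstract}

\section{Introduction and statement of results.}

Let $\fL=\{(x,n)\in\Z^2: x+n\mbox{ is even}\}$, and draw oriented edges from
each $(x,n)\in\fL$ to $(x\pm1,n+1)$. Under the measure $\P_p$, with expectation
$\E_p$, the edges are open independently with probability $p$ and are closed
otherwise. Write $u\to v$ if an oriented path of open edges, possibly of length
zero, leads from $u$ to $v$. The cluster of $u$ and the set of {\em percolation
points} are
$$C_u=\{v\in\fL:u\to v\},\qquad \fK=\{u\in\fL:|C_u|=\infty\}.$$
With $o=(0,0)$, put $\theta(p)=\P_p(o\in\fK)$ and
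$\vec p_c=\sup\{p:\theta(p)=0\}$; see \cite{Durrett} for background. If
$p>\vec p_c$, then $\fK\neq\emptyset$ almost surely, by Kolmogorov's zero--one
law.

The vertices with second coordinate $n$ form the {\em level} $\fL_n$. We write
$u<v$ if $u$ and $v$ are on the same level and $u$ is to the left of $v$. The
symbols $\leq$ and $\max$ refer to this order.

For $u\in\fK$, the {\em right-most path} $\gamma_u$ is the infinite open path
from $u$ that lies weakly to the right of every other such path. Equivalently,
each of its vertices is the right-most vertex of $C_u\cap\fK$ on its level. At
least one open edge leads from $u$ to a percolation point. The right-most
percolation point reached in this way is the {\em mother} $M(u)$ of $u$.
Proposition~\ref{p:order} checks that $\gamma_u$ exists and equals
$(u,M(u),M^2(u),\ldots)$. The graph
$$G=\bigcup_{u\in\fK}\gamma_u$$
therefore has vertex set $\fK$, and its edges join each $u$ to $M(u)$. It is a
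forest, since a lowest vertex of a cycle would have two mothers.

We use the terminology of Wu and Zhang \cite{WZ}. The vertices $M^n(u)$ are the
{\em ancestors} of $u$. Two vertices are in the same connected component exactly
when they have a common ancestor. If $u<v$ and $M(u)=M(v)$, then $u$ and $v$ are
{\em sisters}, $u$ being the {\em older} and $v$ the {\em younger}. The $n$th
{\em generation} and the {\em branch} of $u\in\fL$ are
$$D^n(u)=\{v\in\fK:M^n(v)=u\},\qquad D(u)=\bigcup_{n\geq0}D^n(u).$$
Both are empty if $u\notin\fK$. The set $D^n(u)$ lies $n$ levels below $u$ and
has at most $n+1$ elements. Our aim is a simple proof of the main theorem of
\cite{WZ}.

\begin{thm}[Wu and Zhang]\label{t:tree}
Let $p\in(\vec p_c,1)$. Almost surely,
\begin{description}
\item[\hskip 8mm{\it (i)}] $G$ has exactly one connected component;
\item[\hskip 8mm{\it (ii)}] the branch $D(u)$ is finite for every $u\in\fK$;
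\item[\hskip 8mm{\it (iii)}] every $u\in\fK$ has an ancestor that has a younger
sister.
\end{description}
\end{thm}

Two corollaries, also from \cite{WZ}, follow deterministically. A self-avoiding
path in $G$ that steps down once can never step up again. So by (ii) every
one-way infinite self-avoiding path is some $\gamma_u$, and by (i) any two of
these share a tail.

\begin{corol}
Almost surely, $G$ is a tree with exactly one topological end.
\end{corol}

Next, order $\fK$ by preorder traversal: each vertex comes first in its own
branch, and the branch of an older sister comes before that of the younger. This
order is total by (i). Branches are intervals for it, so by (i) and (ii) only
finitely many vertices lie between any two. There is no first vertex, because
$M(u)$ comes before $u$, and there is no last vertex, by (iii). We obtain the
{\em succession line} of \cite{WZ}.

\begin{corol}
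Almost surely, $\fK$ in the order of preorder traversal is isomorphic to $\Z$.
\end{corol}

The original proof of Theorem~\ref{t:tree} rests on the break points and the
central limit theorem of Kuczek \cite{Kuczek}. It conditions on a right-most
path, applies the FKG inequality and the Borel--Cantelli lemma on a sequence of
scales, and repeats this for reversed paths to get (ii). Sarkar and Sun
\cite{SS} recovered (i) from an invariance principle for exploration clusters,
while proving that the right-most paths converge to the Brownian web.

Softer methods are also known. The closest earlier work is that of Swart
\cite[Lemma~4.5]{Swart}, who proved the counterpart of Theorem~\ref{t:unique}
below for the nearest-neighbor contact process on $\Z$. His argument, which we
describe from memory, is that if right-most paths failed to coalesce, the
boundaries between their coalescence classes would form a stationary system of
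particles that disappear in one direction of time only. The idea of replacing
fluctuation estimates by stationarity in this problem should be credited to him.
Chaika and Krishnan \cite{CK} showed that a stationary family of directed
coalescing walks on $\Z^2$ either forms a single one-ended tree or contains a
positive density of bi-infinite paths. Garcia-Sanchez \cite{GS} extended this
dichotomy to planar forests. He also pointed out that the second case can often
be excluded by a local modification that creates a tree with three ends, in the
manner of Burton and Keane \cite{BK} and Licea and Newman \cite{LN}.

The proof given here is a direct computation with the single sequence
$$q_n=\P_p(D^n(o)\neq\emptyset).$$
Two one-line identities and one inequality, (\ref{e:mean})--(\ref{e:loss}), give
all three parts of the theorem at once. There is no renewal structure, limit
theorem or correlation inequality. We also need no ergodic theorem, no density
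of infinite trees or bi-infinite paths, no dichotomy theorem, and no time
reversal.

The individual devices are classical. The two identities are instances of the
mass-transport principle (see \cite{BLPS}). The second is the analogue of the
relation between particle density and the meeting time of neighbors for
coalescing random walks on $\Z$ (see \cite{BG}). The inequality is the usual
reason why a population with bounded mean size dies out (see \cite{Jagers}). We
prove only that $q_n\to0$, which is all the theorem needs. The true order of
$q_n$ is $n^{-1/2}$, by the finer analysis of Sarkar and Sun \cite{SS2}.

For completeness, we also derive the uniqueness of the infinite oriented
cluster. As in \cite{WZ}, it follows from (i) by the standard crossing of planar
paths.

\begin{thm}[Wu and Zhang]\label{t:unique}
Let $p\in(\vec p_c,1)$. Almost surely, for all $u,v\in\fK$, the clusters $C_u$
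and $C_v$ differ in only finitely many vertices.
\end{thm}

\section{Monotonicity, mass transport and extinction.}

We begin with a deterministic observation. It is the only use of planarity in
the proof of Theorem~\ref{t:tree}.

\begin{propos}\label{p:order}
If $u,v\in\fK$ and $u\leq v$, then $M(u)\leq M(v)$. Moreover,
$\gamma_u=(M^n(u))_{n\geq0}$ for every $u\in\fK$.
\end{propos}

{\bf Proof.} Distinct vertices of a level are at least $2$ apart, and $M$ changes
the first coordinate by $\pm1$. This gives the first claim. Now let
$u=w_0,w_1,\ldots$ be any infinite open path. All its vertices are in $\fK$, and
$w_n\leq M^n(u)$ implies $w_{n+1}\leq M(w_n)\leq M^{n+1}(u)$. By induction, the
infinite open path $(M^n(u))_{n\geq0}$ is the right-most one. \QED

Consider the event that the origin percolates and its path has not, after $n$
steps, merged with any path started to its right:
$$R_n=\{o\in\fK,\mbox{ and }M^n(v)\neq M^n(o)\mbox{ for all }v\in\fK
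\mbox{ with }v>o\}.$$

\begin{propos}\label{p:transport}
For every $n\geq0$, we have $\E_p|D^n(o)|=\theta(p)\leq1$ and $\P_p(R_n)=q_n$.
\end{propos}

{\bf Proof.} The finite sets $D^n(w)$, $w\in\fL_n$, are disjoint, and their union
is $\fK\cap\fL_0$. Translating the term with index $w$ by the vector $w$, we get
\begin{equation}\label{e:mean}
\E_p|D^n(o)|=\sum_{w\in\fL_n}\P_p\big({-w}\in D^n(o)\big)
=\sum_{w\in\fL_n}\P_p\big(o\in D^n(w)\big)=\P_p(o\in\fK).
\end{equation}
Now count only the right-most vertex of each nonempty generation. The event
$R_n$ says that $o$ is the right-most vertex of one of the sets $D^n(w)$, so
\begin{equation}\label{e:max}
q_n=\sum_{w\in\fL_n}\P_p\big({-w}=\max D^n(o)\big)
=\sum_{w\in\fL_n}\P_p\big(o=\max D^n(w)\big)=\P_p(R_n).
\end{equation}
\QED

\begin{propos}\label{p:extinct}
If $p<1$, then $q_n\to0$ as $n\to\infty$.
\end{propos}

{\bf Proof.} From every vertex of $D^{n+1}(o)$ an open edge leads into $D^n(o)$.
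Hence the events $\{D^n(o)\neq\emptyset\}$ decrease, and $D^{n+1}(o)$ is empty
whenever the $2|D^n(o)|$ edges entering $D^n(o)$ are all closed.

The set $D^n(o)\subset\fL_{-n}$ is determined by the edges above $\fL_{-n}$,
because these edges determine $\fK$ and $M$ on that level and on all higher
ones. It is therefore independent of the edges from $\fL_{-n-1}$ to $\fL_{-n}$.
For every integer $k\geq1$, it follows that
\begin{equation}\label{e:loss}
q_n-q_{n+1}\ \geq\ (1-p)^{2k}\,\P_p\big(1\leq|D^n(o)|\leq k\big)
\ \geq\ (1-p)^{2k}\Big(q_n-\frac1k\Big),
\end{equation}
where the last step uses Markov's inequality and (\ref{e:mean}). The decreasing
sequence $q_n$ converges, so the left side tends to $0$. Thus
$\lim_n q_n\leq1/k$ for every $k$. \QED

\section{Proof of Theorem~\ref{t:tree}.}

By Propositions~\ref{p:transport} and~\ref{p:extinct}, the event $\bigcap_nR_n$
has probability zero, and so do its countably many translates. Hence, almost
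surely,
\begin{equation}\label{e:merge}
\mbox{for each }u\in\fK\mbox{ there are }v\in\fK\mbox{ and }n\geq1
\mbox{ with }u<v\mbox{ and }M^n(u)=M^n(v).
\end{equation}

{\it Proof of Theorem~\ref{t:tree} (i).} Let $u<u'$ be consecutive percolation
points of a level, and take $v$ and $n$ as in (\ref{e:merge}). Then
$u<u'\leq v$, so Proposition~\ref{p:order} gives
$$M^n(u)\leq M^n(u')\leq M^n(v)=M^n(u).$$
Thus $u$ and $u'$ are in the same component. By transitivity, so are any two
percolation points of one level. For two percolation points on different levels,
replace the lower one by its ancestor on the level of the other. As
$\fK\neq\emptyset$ almost surely, there is exactly one component. \QED

{\it Proof of Theorem~\ref{t:tree} (ii).} Each generation is finite, so $D(u)$
can be infinite only if $D^n(u)\neq\emptyset$ for all $n$. For each of the
countably many $u\in\fL$, this has probability $\lim_nq_n=0$. \QED

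{\it Proof of Theorem~\ref{t:tree} (iii).} Given $u\in\fK$, take $v$ and $n$ as
in (\ref{e:merge}), with $n$ minimal. The vertices $M^{n-1}(u)$ and $M^{n-1}(v)$
are distinct and have the same mother. By Proposition~\ref{p:order}, the second
lies to the right of the first, so $M^{n-1}(u)$ has a younger sister. To obtain
an ancestor different from $u$ itself, apply this to $M(u)$. \QED

\section{Proof of Theorem~\ref{t:unique}.}

We show that, almost surely, $C_v\setminus C_u$ is finite for all $u,v\in\fK$.
If $\fL_n$ is the level of $v$ or a higher one, then $C_v$ has finitely many
vertices on or below $\fL_n$. Since vertices outside $\fK$ have finite clusters,
\begin{equation}\label{e:split}
C_v=F\cup\bigcup_{w\in W_n}C_w,\quad\mbox{where both }F\mbox{ and }
W_n=C_v\cap\fK\cap\fL_n\mbox{ are finite.}
\end{equation}

Suppose first that $u\leq v$. By Theorem~\ref{t:tree} (i), $\gamma_u$ and
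$\gamma_v$ share a vertex $z$ on some level $\fL_n$, and $z=\max W_n$ by the
definition of $\gamma_v$. An open path from $v$ to a vertex $w\in W_n$ thus
starts weakly to the right of $\gamma_u$ and ends weakly to its left. The
horizontal difference between the two paths is even and changes by at most $2$
at each step, so they have a common vertex. Hence $u\to w$, and
$C_w\subset C_u$. Now (\ref{e:split}) gives $C_v\setminus C_u\subset F$. The
case $v\leq u$ follows because $\P_p$ is invariant under $(x,n)\mapsto(-x,n)$.

For general $u,v\in\fK$, take a level $\fL_n$ above both, and let $u'$ be the
vertex of $\gamma_u$ on it. We have just shown that $C_w\setminus C_{u'}$ is
finite for every $w\in W_n$. Since $C_{u'}\subset C_u$, it follows from
(\ref{e:split}) that $C_v\setminus C_u$ is finite. \QED

\end{document}
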